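\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{introcor}[intro]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\def\p{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\tX{\widetilde{X}}
\def\tY{\widetilde{Y}}
\def\eps{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}

\title[Varieties of small degree and large dimension]{A del Pezzo--Bertini theorem for varieties of small degree and sharp bounds for the quadratic strand in every dimension}
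\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the theorem of del Pezzo and Bertini, a variety of minimal degree of codimension at least two and dimension at least three is a cone or a smooth rational normal scroll. We extend this to all varieties of codimension $e$ and degree $d\leq 2e-2$, with no assumption on singularities or depth. If such a variety has dimension $n\geq d-e+2$, then it is a cone, a projection of a smooth rational normal scroll, or a del Pezzo fourfold of degree six. Moreover, apart from $\Gr(2,5)$, every variety with $d<2e$ and $n>d$ is a cone.

From this we determine, for all $n,e\geq 3$, the maximum of each Betti number in the quadratic strand over the varieties that are neither cones nor of minimal degree. In particular, with the exception of the sextic fourfolds, such a variety lies on at most $\binom{e+1}{2}-\min\{n,e\}+2$ independent quadrics. For $4\leq n\leq e-2$ we list all the varieties attaining this bound.
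\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $X^n\subseteq\p^{n+e}$ is an integral nondegenerate projective variety of dimension $n$, codimension $e$ and degree $d$, and the ground field is algebraically closed of characteristic zero. The graded Betti numbers $\beta_{p,1}(X)$ of the homogeneous coordinate ring form the \emph{quadratic strand}. They count the quadrics through $X$ and their linear syzygies, and they vanish for $p>e$. We write ACM for arithmetically Cohen--Macaulay, and we put
\[
\Delta=d-e-1\geq 0 .
\]
Thus $X$ has minimal degree when $\Delta=0$, and $X$ is a del Pezzo variety when it is ACM and $\Delta=1$. The study of varieties of small degree starts from the following classification.

\medskip\noindent
\textbf{(a)} (del Pezzo, Bertini; see \cite{EH}) \textit{A variety of minimal degree is a linear space, a quadric, a rational normal scroll, the Veronese surface in $\p^5$, or a cone over one of these.}
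\medskip

The varieties that come next can be ordered by the size of the quadratic strand. For $0\leq m\leq e$ and $1\leq p\leq e$, put
\[
B_p(e,m)=p\binom{e+1}{p+1}-\min\{m,\,e+1-p\}\binom{e}{p-1}.
\]
This equals $p\binom{e}{p+1}$ when $p\geq e+1-m$.

\medskip\noindent
\textbf{(b)} (\cite{HK}, \cite{HKP}, \cite{HKL}) \textit{If $\Delta\geq m$, then $\beta_{p,1}(X)\leq B_p(e,m)$ for all $p$.}
\medskip

The case $p=1$ goes back to Castelnuovo and Fano; see \cite{Zak}, \cite{Park}. K.~Han and Kwak treated $m\leq 1$. J.~I.~Han, Kwak and Park \cite{HKP} proved that the bound with $m=2$ holds for every variety that is neither of minimal degree nor del Pezzo. They found two kinds of extremal varieties: certain varieties of degree $e+2$ and depth $n$, and the ACM varieties of degree $e+3$. The general case is due to J.~I.~Han, Kwak and Lee.

The bounds in \textbf{(b)} do not involve $n$, as they must be invariant under taking cones. There are signs, however, that in large dimension the first levels of this hierarchy are occupied by cones alone.

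\medskip\noindent
\textbf{(c)} \textit{A del Pezzo variety of degree at least $7$ and dimension at least $4$ is a cone \textup{(\cite{Fu1}, \cite{Fu2}, \cite{BP})}. An extremal variety of the first kind in \textup{\cite{HKP}} is a cone if $n\geq 5$.}
\medskip

For the second kind, \cite{HKP} records that the classification is open outside the smooth case. This leads to two questions. Which varieties of small degree exist in large dimension, other than cones? And among the varieties of a given dimension and codimension that are not cones, which are the simplest after those of minimal degree?

Our answer to the first question extends \textbf{(a)} to every degree up to $2e-2$. Call $X$ a \emph{projected scroll} if it is the birational image of a smooth rational normal scroll under projection from a linear space, possibly empty, which does not meet the scroll.

\begin{intro}\label{A}
Let $X^n\subseteq\p^{n+e}$ be a nondegenerate variety with $n\geq 3$ and $d<2e$ which is not a cone.
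\begin{enumerate}
\item We have $n\leq d$, unless $X$ is the Grassmannian $\Gr(2,5)\subseteq\p^9$.
\item If $d\leq 2e-2$ and $n\geq\Delta+3$, then $X$ is a projected scroll or a del Pezzo fourfold of degree $6$.
\item If $d\leq 2e-3$ and $n\geq\Delta+2$, then $X$ is a projected scroll or a del Pezzo threefold.
\end{enumerate}
\end{intro}

In particular, up to cones, the varieties of codimension $e$ and degree less than $2e$ form a bounded family. None of the three degree bounds can be relaxed (Remark~\ref{thresholds}).

Theorem~\ref{A} leads to the exact maximum of the quadratic strand in each dimension and codimension. Put
\[
m(n,e)=\begin{cases} n-2&\text{if } n\leq e,\\ e-2&\text{if } e\leq n<2e,\\ e-1&\text{if } n\geq 2e.\end{cases}
\]

\begin{intro}\label{B}
Let $n,e\geq 3$, and let $X^n\subseteq\p^{n+e}$ be a nondegenerate variety of any degree which is neither a cone nor of minimal degree. Unless $X$ is $\Gr(2,5)$ or a del Pezzo fourfold of degree $6$, we have
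\[
\beta_{p,1}(X)\leq B_p\bigl(e,m(n,e)\bigr)\qquad\text{for all } 1\leq p\leq e .
\]
For every pair $(n,e)$, there is such a variety for which equality holds for all $p$.
\end{intro}

To describe the extremal varieties, fix integers $a_1,\dots,a_s\geq 1$ and $b_1,\dots,b_w\geq 2$. Consider the projective space of tuples of binary forms of these degrees. Let $R(a_1,\dots,a_s;b_1,\dots,b_w)$ be the subvariety of the tuples
\[
(\lambda_1\ell^{a_1},\dots,\lambda_s\ell^{a_s},f_1,\dots,f_w),
\]
where the $\lambda_i$ are scalars and $\ell$ is a nonzero linear form dividing every $f_j$.

\begin{intro}\label{C}
Let $X^n\subseteq\p^{n+e}$ be a nondegenerate variety which is not a cone, with $4\leq n\leq e-2$. Then $\beta_{1,1}(X)=\binom{e+1}{2}-(n-2)$ if and only if $X$ is projectively equivalent to one of the following:
\begin{enumerate}
\item[$(i)$] $R(a_1,\dots,a_{n-2};2)$ with $\sum a_i=e$, of degree $e+2$;
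\item[$(ii)$] $R(\underbrace{1,\dots,1}_{n-1-b},e-n+1+b\,;b)$ with $3\leq b\leq n-1$, of degree $e+b$;
\item[$(iii)$] $R(e-1;b_1,b_2)$ with $b_1+b_2=n-1$, of degree $e+n-2$.
\end{enumerate}
\end{intro}

For ACM varieties this gives the analogue of \textbf{(c)} at the higher levels.

\begin{introcor}\label{D}
Let $X$ be an ACM variety with $2\leq\Delta\leq e-3$ which is not a cone. Then $n\leq\Delta+2$. If $\Delta\leq e-4$, equality holds only for $X=R(e;\Delta+1)$.

In particular, an ACM variety of degree $e+3$ which is not a cone has dimension at most $4$ when $e\geq 5$, and there is exactly one such fourfold for each $e\geq 6$. When $e=4$, the sharp bound is $n\leq 7$.
\end{introcor}

We do not classify the extremal varieties for $n\geq e-1$, nor the ACM varieties of dimension less than $\Delta+2$.

Smooth varieties with $d\leq 2e+1$ were classified by Ionescu \cite{Io}. His theorem was extended to crepant singularities in \cite{BKLN}, and a classification up to birational equivalence is given in \cite{An}. The point of Theorem~\ref{A} is that the singularities are arbitrary and the conclusion concerns the embedded variety. This generality is needed, since every variety in Theorem~\ref{C} is non-normal.

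Our method owes much to the extension theory of curves. When the curve section of $X$ is smooth and linearly normal of genus $g$, the theorem of Zak and L'vovsky \cite{Lv} bounds $n-1$ by the corank of a Gaussian map. Ciliberto and Dedieu \cite{CD} studied this situation through the adjoint system. They computed the corank for hyperelliptic, genus three and pluricanonical curves. For hyperelliptic curves it is $2g+2$, twice the bound we need, and in general it is hard to compute. We avoid computing it by working with the normal bundle of the canonical curve inside the image of the adjoint map of $X$.

Section~2 collects the facts we use. Theorems~\ref{A} and~\ref{B} are proved in Section~3. In Section~4 we count the quadrics through a projected scroll and deduce Theorem~\ref{C} and Corollary~\ref{D}.

\section{Preliminaries}

\noindent\textit{2.1.} \textbf{Notation and known results.}

\begin{notation}
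We write $V$ for the space of linear forms on $\p^{n+e}$ and $I_2\subseteq S^2V$ for the space of quadrics containing $X$. Following \cite{Zak}, the \emph{quadratic deficiency} of $X$ is
\[
\eps(X)=\binom{e+1}{2}-\beta_{1,1}(X).
\]
Projective bundles parametrize rank one quotients, and $x_+=\max\{x,0\}$.
\end{notation}

A general $e$-plane meets $X$ in $d$ points in linearly general position. The span of $e+1$ general points of $X$ is such a plane. Recall also that $\beta_{p,1}(X)$ is the dimension of the space of Koszul cycles in $\wedge^{p-1}V\otimes I_2$. By the Lefschetz theorem for syzygies \cite[Theorem 2.20]{AN}, restriction to a general $e$-plane is injective on these cycles, and in particular on $I_2$.

\begin{thm}[Fujita {\cite{Fu1}, \cite[\S8, \S9]{Fu2}}]\label{fujita}
Let $X$ be a normal del Pezzo variety with $n\geq 4$ and $d\geq 5$ which is not a cone. Then $(n,d)$ is $(4,5)$, $(5,5)$ or $(4,6)$, or else $X=\Gr(2,5)$.
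\end{thm}

\begin{thm}\label{curves}
Let $L$ be a line bundle of degree at least $2g+3$ on a smooth curve $C$ of genus $g\geq 1$.
\begin{enumerate}
\item \textup{(Castelnuovo; see \cite[\S2]{CD})} The map $H^0(L)\otimes H^0(K_C)\to H^0(K_C\otimes L)$ is onto.
\item \textup{(Green \cite[Theorem 4.a.1]{Gr})} The embedding by $|L|$ is projectively normal, and its ideal is generated by quadrics with linear first syzygies.
\end{enumerate}
\end{thm}

A standard consequence of (2) is that the normal bundle of this embedding satisfies
\begin{equation}\label{Nminus2}
H^0(N_C(-2))=0 .
\end{equation}
Indeed, a section is a homomorphism $I_C\to S/I_C$ of degree $-2$, where $S$ is the polynomial ring. The syzygies of $I_C$ are linear, so it lifts to $I_C\to S$. It is then zero, because $\Hom(I_C,S)=S$.

\medskip\noindent\textit{2.2.} \textbf{Globally generated bundles.}

\begin{rem}\label{conerem}
Suppose that $X$ is the image of $\p(\cE)$, where $\cE$ is a bundle generated by $V$ on a projective variety. A nonzero element of $H^0(\cE^\vee)\subseteq V^\vee$ gives a point lying on the image of every fibre. So if $X$ is not a cone, then $H^0(\cE^\vee)=0$.
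\end{rem}

\begin{lem}\label{bundles}
Let $\cE\neq 0$ be a globally generated bundle on a smooth projective curve.
\begin{enumerate}
\item $h^0(\cE)\leq\rk\cE-1+h^0(\det\cE)\leq\rk\cE+\deg\cE$.
\item If $H^0(\cE^\vee)=0$, then every quotient sheaf $\cQ$ of $\cE$ has $\deg\cQ\geq\rk\cQ$, and equality forces $\cQ$ to be torsion-free.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), general sections give an exact sequence $0\to\cO^{\rk\cE-1}\to\cE\to\det\cE\to 0$. For (2), it suffices to treat a torsion-free $\cQ$, say of rank $s$. General sections give $0\to\cO^s\to\cQ\to\cT\to 0$, where $\cT$ has length $\deg\cQ$. Since $\Hom(\cQ,\cO)=0$, the space $\Hom(\cO^s,\cO)$ embeds in $\Ext^1(\cT,\cO)$, which has dimension $\deg\cQ$.
\end{proof}

\medskip\noindent\textit{2.3.} \textbf{Curve sections of a resolution.}
Assume $n\geq 2$. Let $\mu:\tX\to X$ be a resolution and let $H=\mu^*\cO(1)$. General elements of $V$ cut out smooth irreducible varieties
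\[
\tX=X_n\supseteq X_{n-1}\supseteq\dots\supseteq X_1=C .
\]
Put $L=H|_C$, $g=g(C)$ and $q=h^1(\cO_{\tX})$. Then $N_{C/\tX}=L^{\oplus(n-1)}$. The numbers $g$ and $q$ do not depend on $\mu$, and we change the resolution freely. A general $C$ misses any given subset of codimension two and is not contained in any given divisor.

\begin{lem}\label{ladder}
\leavevmode
\begin{enumerate}
\item $h^1(\cO_{X_j})=q\leq g$ for all $j\geq 2$.
\item If $q=0$, then for all $j\geq 2$ the restriction maps to $X_{j-1}$ are onto on the global sections of $H$ and of $K_{X_j}+(j-1)H$.
\item If $g=0$, then $|H|$ maps $\tX$ birationally onto a variety of minimal degree.
\end{enumerate}
\end{lem}

\begin{proof}
By Kawamata--Viehweg vanishing, $H^i(X_j,-H)=0$ for $i<j$. So $H^1(\cO_{X_j})\to H^1(\cO_{X_{j-1}})$ is bijective for $j\geq 3$ and injective for $j=2$, which gives (1). The cokernels in (2) lie in $H^1(\cO_{X_j})$ and $H^1(K_{X_j}+(j-2)H)$. The first group vanishes by (1). The second vanishes by Kawamata--Viehweg for $j\geq 3$, and by duality for $j=2$. If $g=0$, then $q=0$ and (2) gives $h^0(H)=d+n$.
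\end{proof}

Suppose that $d<2e$. Since $h^0(L)\geq e+2$, Clifford's theorem shows that $L$ is nonspecial. Hence $d+1-g\geq e+2$, and so
\begin{equation}\label{cliff}
g\leq\Delta\qquad\text{and}\qquad d-2g\geq 2e+2-d\geq 3 .
\end{equation}

\section{Proofs of the main theorems}

\noindent\textit{3.1.} \textbf{Varieties of small degree and large dimension.}
In this subsection $X$ satisfies the hypotheses of Theorem~\ref{A}: it is not a cone, $n\geq 3$ and $d<2e$. We show that in most cases
\begin{equation}\label{star}
n\leq d,\qquad n\leq\Delta+2\ \text{ if } d\leq 2e-2,\qquad n\leq\Delta+1\ \text{ if } d\leq 2e-3 .
\end{equation}

\begin{prop}[Quadric fibrations]\label{quadric}
Suppose that there is a morphism $f:\tX\to B$ onto a smooth curve whose general fibre $F$ is irreducible with $F\cdot C=2$. Then \eqref{star} holds.
\end{prop}

\begin{proof}
The variety $\mu(F)$ is an irreducible quadric in an $n$-plane. So the image $\cE$ of $V\otimes\cO_B\to f_*H$ has rank $n+1$, and $\tX$ maps birationally onto a divisor of $\p(\cE)$. This divisor is defined by a form $Q:\cB\to S^2\cE$, where $\cB$ is a line bundle. Put $a=\deg\cE$ and $b=\deg\cB$, so that $d=2a-b$. Lemma~\ref{bundles}(1) gives $n+e+1\leq n+1+a$. Therefore
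\begin{equation}\label{ab}
b\geq 2e-d\geq 1\qquad\text{and}\qquad a-b=d-a\leq\Delta+1 .
\end{equation}
Write $\cE=\cO^v\oplus\cE_+$ with $H^0(\cE_+^\vee)=0$, and let $\rho=\rk\cE_+=n+1-v$. Note that $\rho\leq a$ by Lemma~\ref{bundles}(2). We claim that
\begin{equation}\label{qclaim}
n+1\leq 2a\ \text{ if } b=1,\qquad n+1\leq a-b+2\ \text{ if } b\geq 2,
\end{equation}
and that the last inequality is strict if $b\geq 3$. Together with \eqref{ab}, this implies \eqref{star}.

Suppose first that $v=0$. The case $b=1$ follows from $\rho\leq a$. Let $s\geq 3$ be the generic rank of $Q$. Then $Q$ takes values in $S^2\cG$ for a subbundle $\cG\subseteq\cE$ of rank $s$, and its discriminant shows that $2\deg\cG\geq sb$. Lemma~\ref{bundles}(2), applied to $\cE/\cG$, gives
\[
n+1\leq a-\deg\cG+s\leq a-\tfrac{s}{2}(b-2).
\]
This proves the claim.

Now suppose that $v>0$, and let $y_1,\dots,y_v$ be a basis of $\cO^v$. As $b>0$, we have
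\[
Q=\sum y_iL_i+Q_+,\qquad L_i\in\Hom(\cB,\cE_+),\quad Q_+\in\Hom(\cB,S^2\cE_+).
\]
The $L_i$ are linearly independent. Otherwise, after a change of basis, $y_1$ does not occur in $Q$, and the corresponding point of $\p^{n+e}$ is a vertex of every $\mu(F)$.

Let $\cG\subseteq\cE_+$ be the image of $(L_i):\cB^{\oplus v}\to\cE_+$, and let $s\geq 1$ be its rank. Lemma~\ref{bundles}, applied to $\cG\otimes\cB^{-1}$ and to $\cE_+/\cG$, gives
\[
v\leq s+\deg\cG-sb\qquad\text{and}\qquad\rho-s\leq a-\deg\cG .
\]
Hence $n+1\leq a-s(b-2)$, which proves \eqref{qclaim} because $1\leq s\leq a$.

Finally, assume that $b\geq 3$ and $n+1=a-b+2$. Then $s=1$, and the degree of $\cE_+/\cG$ equals its rank. By Lemma~\ref{bundles}(2), this sheaf is zero or a semistable bundle of slope $1$. So every subsheaf of $S^2(\cE/\cG)$ has slope at most $2$, and $Q$ maps to zero in $S^2(\cE/\cG)$. This means that the equation of $\mu(F)$ has a linear factor, a contradiction.
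\end{proof}

\begin{prop}[Irregular varieties]\label{irregular}
If $q>0$, then \eqref{star} holds.
\end{prop}

\begin{proof}
We have $K_{X_2}\cdot H=2g-2-d<0$, so $X_2$ is birationally ruled over a curve of genus $q$. Hence the differential of the Albanese map of $\tX$ has rank at most one on a general tangent $2$-plane, and the Albanese image is a curve. Let $f:\tX\to B$ be the Stein factorization, so that $g(B)\geq 1$. Let $F$ be a general fibre, and put
\[
k=F\cdot C,\qquad\kappa=\deg K_{C/B}\leq 2g-2 .
\]
The curve $F\cap X_2$ is irreducible by Bertini's theorem. It is rational, being a fibre of $f|_{X_2}$. By Lemma~\ref{ladder}(3), the complete system of $H|_F$ maps $F$ birationally onto a variety $F'$ of minimal degree $k$. If $k=2$, Proposition~\ref{quadric} applies. We show that $n\leq\Delta$ in all the other cases.

\smallskip
\emph{Case 1: $k=1$.} We may take $\tX=\p(\cE)$ for a bundle $\cE$ on $B\cong C$, and there is an exact sequence $0\to\cO^{n-1}\to\cE\to L\to 0$. Thus $M=\ker(V\otimes\cO\to\cE)$ is also the kernel of $V_C\otimes\cO\to L$, where $V_C$ is the $(e+2)$-dimensional image of $V$ in $H^0(L)$. Let $D=P_1+\dots+P_e$ be general. By general position, $V_C(-D)$ is a pencil generating $L(-D)$. As in \cite{GL}, this yields
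\[
0\to L^{-1}(D)\to M\to\textstyle\bigoplus\cO(-P_i)\to 0 .
\]
Since $g\geq 1$, we get $h^0(M^\vee)\leq e+h^0(L(-D))=d+1-g$. By Remark~\ref{conerem}, $V^\vee$ embeds in $H^0(M^\vee)$. So $n+e+1\leq d+1-g$, and $n\leq\Delta$.

\smallskip
\emph{Case 2: $k\geq 3$ and $F'$ is a scroll, possibly singular.} The ruling of $F'$ is canonical, since it is defined by $|K_F+(n-1)H|$. So the rulings of the various fibres form one family of $(n-2)$-planes, with exactly one member through a general point of $X$. We may therefore take $\tX=\p(\cE)$, where $\cE$ has rank $n-1$ on a smooth surface $Y$ which is birationally ruled over $B$.

The curve $C$ is the projectivization of the cokernel of a map $\cO_Y^{n-1}\to\cE$. The fibres of $C\to Y$ are linear spaces, hence reduced points. So $C$ embeds in $Y$, and we have
\[
0\to\cO_Y^{n-1}\to\cE\to L\to 0 .
\]
Since $H^0(\cE^\vee)=0$, it follows that
\[
n-1\leq\dim\Ext^1_Y(L,\cO_Y)=h^0\bigl(\cO_C(C)\otimes L^{-1}\bigr).
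\]

We bound $C^2$ as Hartshorne does in \cite{Ha}. Let $C_0$ be the image of $C$ in a relatively minimal model $Y_0$ of $Y$, and let $m_i\leq k$ be its multiplicities at the successive centres of $Y\to Y_0$. The class $kK_{Y_0/B}+2C_0$ is numerically a multiple of the fibre, and $K_{Y_0/B}^2=0$. Hence $kK_{Y_0/B}\cdot C_0+C_0^2=0$, and on $Y$ we obtain
\[
k(\kappa-C^2)+C^2=kK_{Y/B}\cdot C+C^2=\sum m_i(k-m_i)\geq 0 .
\]
Thus $C^2\leq\frac{k}{k-1}\kappa\leq 3g-3$. By \eqref{cliff}, $\cO_C(C)\otimes L^{-1}$ has degree at most $g-6$. Therefore $n\leq g\leq\Delta$.

\smallskip
\emph{Case 3: $F'$ is the Veronese surface or a cone over it.} We show that this case does not occur. Here $k=4$, and the general fibre of $f:X_3\to B$, with the class $H$, is a birational model of $(\p^2,\cO(2))$. Put $A=K_{X_3/B}+2H$ and $\cT=f_*A$. The sheaves $f_*(K_{X_3/B}+H)$ and $f_*K_{X_2/B}$ are zero. Restricting to $X_2$ and then to $C$, and using relative Kawamata--Viehweg vanishing, we obtain
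\[
0\to\cT\to f_*K_{C/B}\to R^1f_*K_{X_2/B}=\cO_B\to 0 .
\]
So $\cT$ has rank $3$ and degree $\kappa/2$.

The map $\psi:X_3\dashrightarrow\p(\cT)$ is birational, and it is defined near a general $C$. Let $\xi$ be the tautological class. Both $A-\psi^*\xi$ and $K_{X_3/B}-\psi^*K_{\p(\cT)/B}$ are effective, and $A\cdot C=\kappa$. Hence
\[
\kappa-2d=K_{X_3/B}\cdot C\geq-3\,\psi^*\xi\cdot C+4\deg\cT\geq-\kappa .
\]
This gives $d\leq 2g-2$, contrary to \eqref{cliff}.
\end{proof}

Let $X'$ be the image of $\tX$ under the complete system $|H|$. It is not a cone, because $X$ is a finite linear projection of it. The next lemma is a form of the argument of Zak and L'vovsky \cite{Lv}.

\begin{lem}\label{nosplit}
If $q=0$ and $g\geq 1$, then $H^0(T_{\tX}|_C\otimes L^{-1})=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{ladder}(2), the morphism from $\tX$ to $\p=\p(H^0(H))$ embeds $C$ by $|L|$. It is an immersion near $C$, and its normal bundle $N$ restricts to the normal bundle $N_C$ of $C$ in its span. By the Euler sequence and Theorem~\ref{curves}(1),
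\[
H^0(T_{\p}(-1)|_C)=H^0(H)^\vee .
\]
So a nonzero section of $T_{\tX}|_C\otimes L^{-1}$ comes from a point $o\in\p$, and the section of $N(-H)$ defined by $o$ vanishes on $C$.

If it vanished to a finite order $i\geq 1$ along $C$, its leading term would be a nonzero section of a sum of copies of $N_C(-1-i)$. This is impossible by \eqref{Nminus2}. Hence $o$ lies on the general tangent space of $X'$. In characteristic zero this makes $X'$ a cone, a contradiction.
\end{proof}

\begin{prop}[Regular varieties]\label{regular}
If $q=0$ and $g\geq 2$, then \eqref{star} holds.
\end{prop}

\begin{proof}
Put $A=K_{\tX}+(n-1)H$. The map $H^0(A)\to H^0(K_C)$ is onto by Lemma~\ref{ladder}(2). It is injective, because $H^0(K_C\otimes L^{-i})=0$ for all $i\geq 1$. So $|A|$ defines a map $\phi:\tX\dashrightarrow\p^{g-1}$ which is regular near $C$ and restricts to the canonical map of $C$. Let $Y$ be the closure of its image.

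Suppose that the general $C$ is hyperelliptic, so that $\phi(C)$ is a rational normal curve. The pullback to $C$ of the normal bundle of $\phi(C)$ is a sum of line bundles of degree $2g+2<d$. It therefore receives no nonzero map from $N_{C/\tX}=L^{\oplus(n-1)}$. Hence $d\phi$ has rank at most one along $C$, and $Y=\phi(C)$. Resolve $\phi$ and take its Stein factorization $\tX\to B$. The curve $B$ is rational because $q=0$, so $C\to B$ has degree two. Now Proposition~\ref{quadric} applies.

From now on $C$ is not hyperelliptic. Then $r=\dim Y\geq 2$, since $q=0$. Let $c=g-1-r$ be the codimension of $Y$. For a resolution $\tY\to Y$ with hyperplane class $H_Y$, the map $\tX\dashrightarrow\tY$ is regular near a general $C$ and embeds it, with $H_Y\cdot C=2g-2=2(r+c)$. We claim that $\tY$ can be chosen so that
\begin{equation}\label{theta}
\theta:=\bigl(K_{\tY}+(r+1)H_Y\bigr)\cdot C\geq 4c .
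\end{equation}
The curves $C$ cover $\tY$, so they meet effective divisors nonnegatively. Moreover $h^1(\cO_{\tY})=0$, so Lemma~\ref{ladder}(2) applies to $Y$. If the curve sections of $\tY$ have positive genus, then $K_{\tY}+(r-1)H_Y$ is effective and $\theta\geq 4(r+c)$. Otherwise $Y$ is a birational projection of a variety of minimal degree $\delta\geq c+1$, and we go through the list \textbf{(a)}.
\begin{itemize}
\item For $\p^r$, take $\tY=\p^r$. Then $\theta=c=0$.
\item For a quadric, $c=1$ and $K_{\tY}+rH_Y$ is effective. So $\theta\geq 2(r+1)$.
\item For the Veronese surface or a cone over it, $c\leq 3$. Take $\tY=\p(\cO(2)\oplus\cO^{r-2})$ over $\p^2$, and let $h$ be the pullback of a line. Since $H_Y-2h$ is effective, $\theta=(2H_Y-h)\cdot C\geq 3(r+c)$.
\item For a scroll with $\delta\geq 3$, let $\tY$ be the corresponding projective bundle over $\p^1$, with fibre $F$. We have $F\cdot C\geq 2$, since $C$ is irrational and spans $\p^{g-1}$. So $\theta=(H_Y+(\delta-2)F)\cdot C\geq 2(r+c)+2(c-1)$.
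\end{itemize}
In each case \eqref{theta} holds.

Let $\cG$ be the image of the map
\[
\cO_C^{n-1}=N_{C/\tX}\otimes L^{-1}\longrightarrow N_{C/\tY}\otimes L^{-1}.
\]
It has the full rank $r-1$, by generic smoothness. The kernel of $N_{C/\tX}\to N_{C/\tY}$ is isomorphic to the kernel of $T_{\tX}|_C\to T_{\tY}|_C$. So Lemma~\ref{nosplit} shows that the displayed map is injective on global sections, and
\[
n-1\leq h^0(\cG).
\]
Write $d=2g+j$. Since $\deg N_{C/\tY}=(r+2)(2g-2)-\theta$, the claim gives
\[
\deg\cG\leq(r+2)(2g-2)-4c-(r-1)d=2g+2-(r-1)(j-2).
\]
By \eqref{cliff} we have $j\geq 3$. So Lemma~\ref{bundles}(1) yields $n-1\leq 2g+2\leq d-1$.

If $d\leq 2e-2$, then $j\geq 4$ and $0\leq\deg\cG\leq 2g$. In this range Clifford's theorem and Riemann--Roch give $h^0(\det\cG)\leq\frac12\deg\cG+1$. Therefore
\[
n-1\leq r-1+\tfrac12\deg\cG\leq g+1-\tfrac12(r-1)(j-4).
\]
Thus $n\leq g+2\leq\Delta+2$. If $d\leq 2e-3$, then $j\geq 5$ and $n\leq g+1\leq\Delta+1$.
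\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If $q>0$ or $g\geq 2$, then \eqref{star} holds by Propositions~\ref{irregular} and~\ref{regular}. So (1) holds, and the hypotheses of (2) and (3) cannot be met.

If $g=0$, then $X'$ has minimal degree, codimension at least $2$ and dimension at least $3$, and it is not a cone. So it is a smooth scroll. Hence $X$ is a projected scroll, and $n\leq d$.

It remains to treat $q=0$ and $g=1$. The ring $\bigoplus_i H^0(L^i)$ is Cohen--Macaulay and generated in degree one. By Lemma~\ref{ladder}(2) and induction on $j$, all the maps $H^0(X_j,iH)\to H^0(X_{j-1},iH)$ are onto, and each ring $\bigoplus_i H^0(X_j,iH)$ has the same two properties. Thus $X'$ is a normal del Pezzo variety. Here $\Delta\geq 1$, with equality only if $X=X'$. By \eqref{cliff}, the degree is at least $5$, $6$ and $7$ in parts (1), (2) and (3) respectively. All three now follow from Theorem~\ref{fujita}.
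\end{proof}

\medskip\noindent\textit{3.2.} \textbf{Sharp upper bounds in the quadratic strand.}
Let $\sigma(X)$ be the dimension of the space of quadrics that contain both $X$ and the span of $e$ general points of $X$. This one number bounds the whole strand. The proof below adapts the treatment of finite sets by Green and Lazarsfeld \cite{GL}, and its two parts together recover \textbf{(b)}.

\begin{lem}\label{sigma}
Let $0\leq m\leq e$.
\begin{enumerate}
\item If $\sigma(X)\leq e-m$, then $\beta_{p,1}(X)\leq B_p(e,m)$ for all $1\leq p\leq e$.
\item If $\Delta\geq m$, then $\sigma(X)\leq e-m$.
\end{enumerate}
In particular, $\eps(X)\geq\min\{\Delta,e\}$.
\end{lem}

\begin{proof}
Let $P_0,\dots,P_e\in X$ be general, and take them as the coordinate points for coordinates $x_0,\dots,x_e$ on their span $\Lambda$. Restriction identifies $I_2$ with a subspace $W$ of $W_0=\langle x_ax_b:a\neq b\rangle$, and
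\[
\sigma(X)=\dim\bigl(W\cap\langle x_0x_1,\dots,x_0x_e\rangle\bigr).
\]
If $x_0\ell\in W$, then $\ell$ vanishes at the $\Delta+1$ points of $X\cap\Lambda$ other than $P_1,\dots,P_e$. These are in general position, which proves (2).

Assume that $\sigma(X)\leq e-m$. Then some $m$ of the monomials $x_0x_a$ are independent modulo $W$. Independence is an open condition on the points, which may be permuted. So for general points, \emph{any} $m$ of these monomials are independent modulo $W$.

Let $Z$ be the space of Koszul cycles in $\wedge^{p-1}\langle x_0,\dots,x_e\rangle\otimes W_0$. Its dimension is $p\binom{e+1}{p+1}$, the Betti number of the coordinate points. The cycles of $X$ embed in the kernel of
\[
\pi:Z\to\wedge^{p-1}\bigl(\langle x_0,\dots,x_e\rangle/\langle x_0\rangle\bigr)\otimes W_0/W .
\]
Let $J\subseteq\{1,\dots,e\}$ have $p-1$ elements, let $x_J$ be the corresponding wedge product, and let $a\in\{1,\dots,e\}\setminus J$. If $\partial$ is the Koszul differential, then $x_a\,\partial(x_0\wedge x_J)$ lies in $Z$, and $\pi$ maps it to $x_J\otimes x_0x_a$. For each $J$ there are $e+1-p$ choices of $a$. Hence
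\[
\rk\pi\geq\min\{m,e+1-p\}\binom{e}{p-1},
\]
which proves (1).
\end{proof}

Projected scrolls can have large dimension and small $\Delta$, so Lemma~\ref{sigma}(2) is not enough for them. Instead, we find inside $X$ a rational normal scroll of degree $e$ through the $e$ general points.

\begin{prop}\label{scrollsigma}
Let $X$ be a projected scroll with $1\leq\Delta\leq n-2$. Then $\sigma(X)\leq(e-n+2)_+$.
\end{prop}

\begin{proof}
Write $X$ as the birational image of $\p(\cE)$, where $\cE$ is an ample bundle on $\p^1$ generated by $V\subseteq H^0(\cE)$. Let $P_1,\dots,P_e$ be general points, lying over $t_1,\dots,t_e\in\p^1$. Let $V'\subseteq V$ be the $(n+1)$-dimensional space of forms vanishing at them, so that $\sigma(X)=\dim(I_2\cap V'V)$.

By general position, $V'$ cuts out exactly the reduced points $P_i$ on $\p(\cE)$. So $V'$ generates a subsheaf $\cE'\subseteq\cE$ whose quotient has length one at each $t_i$ and is zero elsewhere. In particular $\deg\cE'=\Delta+1$. Write $\cE'=\cE_1\oplus\cO^s$ with $\cE_1$ ample. Then
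\[
s\geq n-1-\Delta\geq 1 .
\]
The kernel $V_1$ of $V'\to H^0(\cO^s)$ has dimension $\rk\cE_1+1$ and generates $\cE_1$. This gives
\begin{equation}\label{E1}
0\to\cO(-\Delta-1)\to V_1\otimes\cO\to\cE_1\to 0 .
\end{equation}

We claim that $\cE_2=\cE/\cE_1$ is locally free. It is an extension of $\cE/\cE'$ by $\cO^s$, so its torsion embeds in $\cE/\cE'$. Having torsion at $t_i$ is a constructible condition on $(P_1,\dots,P_e)\in X^e$, and permutations interchange these conditions. So for general points there is torsion at every $t_i$ or at none. In the first case, $\cE_2$ modulo torsion is $\cO^s$, which contradicts the ampleness of $\cE$.

Thus $\cE_2=\bigoplus_{i=1}^s\cO(a_i)$ with $a_i\geq 1$ and $\sum a_i=e$. The map $V/V_1\to H^0(\cE_2)$ is injective, and both spaces have dimension $e+s$. So $V/V_1$ embeds $\Sigma=\p(\cE_2)$ as a rational normal scroll.

Let $Q\in I_2\cap V'V$. Its image in $S^2(V/V_1)$ lies both in the ideal of $\Sigma$ and in the ideal generated by $V'/V_1$. A basis of $V'/V_1$ consists of $s$ linear forms cutting the ACM $s$-fold $\Sigma$ in a finite scheme, so it is a regular sequence on the coordinate ring of $\Sigma$. Hence the intersection of the two ideals is their product, which contains no nonzero quadric. Therefore $Q\in V_1V$.

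The image of $Q$ in $V_1\otimes V/V_1$ lies in the kernel of $V_1\otimes H^0(\cE_2)\to H^0(\cE_1\otimes\cE_2)$. If this image is zero, then $Q\in S^2V_1$, and then $Q=0$ because the finite map $\p(\cE_1)\to\p(V_1)$ is onto. By \eqref{E1} we conclude that
\[
\sigma(X)\leq h^0(\cE_2(-\Delta-1))=\sum_i(a_i-\Delta)_+=e-\sum_i\min\{a_i,\Delta\}.
\]
If this number is not zero, then some $a_i$ exceeds $\Delta$, and the number is at most $e-\Delta-(s-1)\leq e-n+2$.
\end{proof}

\begin{exmp}\label{sharp}
Let $n,e\geq 3$, $m=m(n,e)$ and $b=e-1-m$. We define a prime divisor $X$ of class $2H-bF$ on a rational normal scroll $Y\subseteq\p^{n+e}$ of dimension $n+1$ and degree $e$, where $F$ is a ruling. Let $t_0,t_1$ be coordinates on $\p^1$. We write $y_i$ for the fibre coordinates of the trivial summands and $z_i$ for the others.
\begin{itemize}
\item If $n\leq e$, let $Y=S(0,\dots,0,e)$, and let $X$ be given by $\sum_{i=0}^{n-1}y_it_0^it_1^{n-1-i}=0$. This is $R(e;n-1)$. Its class on $Y$ is $H+(n-1)F$, which equals $2H-bF$ because $H\sim eF$.
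\item If $e<n<2e$, let $Y=S(0,\dots,0,1,\dots,1)$ with $v=n+1-e\leq e$ zeros. Let $X$ be given by $\sum_{i=1}^vy_iz_i+t_0\sum_{i=1}^ez_i^2=0$. For $n=2e-1$, compare the universal extensions of hyperelliptic curves in \cite{CD}.
\item If $n\geq 2e$, let $X$ be the intersection of $Y=S(0,\dots,0,e)$ with a general quadric.
\end{itemize}
A vertex of $X$ would be a singular point of every quadric containing $X$. The quadrics of $Y$ force such a point into the vertex of $Y$, and the additional quadrics exclude every point of that vertex. So $X$ is not a cone.

The ideal of $X$ in the coordinate ring of $Y$ is $\bigoplus_iH^0(\cO_Y((i-2)H+bF))$. Since $0\leq b\leq e-1$, this is a maximal Cohen--Macaulay module \cite[Theorem A2.10]{Ei}, and its $h$-polynomial is $(b+1)T^2+mT^3$. Hence $X$ is ACM with $h$-vector $(1,e,m)$, and
\[
\beta_{p,1}(X)\geq\beta_{p,1}(X)-\beta_{p-1,2}(X)=p\binom{e+1}{p+1}-m\binom{e}{p-1}.
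\]
Also $\beta_{p,1}(X)\geq\beta_{p,1}(Y)=p\binom{e}{p+1}$. Together these give $\beta_{p,1}(X)\geq B_p(e,m)$ for all $p$. As $\Delta=m$, the variety $X$ is not of minimal degree and is not one of the exceptions in Theorem~\ref{B}.
\end{exmp}

\begin{proof}[Proof of Theorem~\ref{B}]
Put $m=m(n,e)$. By Lemma~\ref{sigma}, it is enough to show that $\sigma(X)\leq e-m$, and we may assume that $1\leq\Delta\leq m-1$.

If $n\geq 2e$, then $d\leq 2e-1<n$, and $X=\Gr(2,5)$ by Theorem~\ref{A}(1). This case is excluded. If $n<2e$, then $m=\min\{n,e\}-2$, so $d\leq 2e-2$ and $n\geq\Delta+3$. By Theorem~\ref{A}(2), $X$ is a projected scroll. Proposition~\ref{scrollsigma} now gives $\sigma(X)\leq(e-n+2)_+\leq e-m$.

The bounds are attained by Example~\ref{sharp}.
\end{proof}

\begin{rem}\label{thresholds}
The degree bounds in Theorem~\ref{A} are optimal. The third family in Example~\ref{sharp} has $d=2e$ and arbitrarily large dimension. The second has $d=2e-1$ and $n\geq\Delta+3$, and it reaches $n=d$. For $e\geq 4$ it is smooth in codimension one with $g=e-2>0$, so it is not a projected scroll. Finally, for $n\geq 4$ the Segre product of $\p^1$ and a smooth quadric of dimension $n-1$ has $d=2e-2$ and $n=\Delta+2$.
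\end{rem}

\section{Geometric descriptions of the extremal varieties}

\noindent\textit{4.1.} \textbf{Quadrics through a projected scroll.}
Let $X$ be a projected scroll, given by an ample bundle $\cE$ on $\p^1$ and a generating subspace $V\subseteq H^0(\cE)$. Put $U=V^\vee$, and define $\cF$ by
\begin{equation}\label{gale}
0\to\cE^\vee\to U\otimes\cO\to\cF\to 0 .
\end{equation}
Then $\cF$ is ample of rank $e+1$ and degree $e+1+\Delta$, and $U\subseteq H^0(\cF)$. The affine cone over $X$ consists of the sections in $U$ that have a zero.

Conversely, start from such a bundle $\cF$ with $\Delta\leq e$ and a generating subspace $U\subseteq H^0(\cF)$. Then \eqref{gale} defines an ample bundle $\cE$, and $\p(\cE)$ maps finitely onto a nondegenerate variety of codimension $e$. The map is birational, because $\deg\cE<2(e+1)$. So the image is a projected scroll.

A projected scroll with $e\geq 1$ is never a cone. Indeed, the lines through a vertex would lift to lines through one point of the smooth scroll, and these would cover it.

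\begin{lem}\label{wedge}
Let $G=H^0(\cF(-2))$, and let $U\wedge G\subseteq H^0(\wedge^2\cF(-2))$ be the image of $U\otimes G$. Then
\[
\eps(X)=\dim(U\wedge G)-e\Delta .
\]
\end{lem}

\begin{proof}
Put $\cK=\cF^\vee$, so that $H^0(\cK)=0$. The exact sequence
\[
0\to\wedge^2\cK\to V\otimes\cK\to S^2V\otimes\cO\to S^2\cE\to 0
\]
identifies $I_2$ with the kernel of $H^1(\wedge^2\cK)\to V\otimes H^1(\cK)$. By Serre duality, $I_2^\vee=H^0(\wedge^2\cF(-2))/(U\wedge G)$. Finally, $h^0(\wedge^2\cF(-2))=\binom{e+1}{2}+e\Delta$.
\end{proof}

Write
\[
\cF=\cO(1)^u\oplus\cF',\qquad\cF'=\bigoplus_{j=1}^w\cO(b_j),\quad b_j\geq 2 .
\]
Then $u+w=e+1$, $\sum(b_j-1)=\Delta$ and $G=H^0(\cF'(-2))$. Let $U''$ be the image of $U$ in $H^0(\cO(1)^u)$. The kernel of $U''\otimes\cO\to\cO(1)^u$ has the form $\bigoplus_{i=1}^s\cO(-a_i)$, with $1\leq a_1\leq\dots\leq a_s$ and $\sum a_i=u$. Twisting by $\cO(b-2)$ and taking sections, we get
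\begin{equation}\label{count}
\dim\bigl(U''\cdot H^0(\cO(b-2))\bigr)=u(b-1)+\sum_i\min\{a_i,b-1\}\qquad\text{for } b\geq 2 .
\end{equation}

\begin{lem}\label{Rlemma}
Suppose that $u,w\geq 1$ and $U\supseteq H^0(\cF')$. Then $X=R(a_1,\dots,a_s;b_1,\dots,b_w)$, and
\[
n=s+w+\Delta,\qquad\eps(X)=\binom w2+\sum_{i,j}\min\{a_i,b_j-1\}.
\]
\end{lem}

\begin{proof}
We have $U=U''\oplus H^0(\cF')$, and $U''$ is dual to $H^0(\bigoplus\cO(a_i))$. The sections in $U$ vanishing at a point $t$ therefore consist of a vector in the ruling of $S(a_1,\dots,a_s)$ over $t$, together with binary forms of degrees $b_j$ vanishing at $t$. This identifies $X$ and gives $n=s+\sum b_j$.

The space $U\wedge G$ is the direct sum of the spaces $U''\cdot H^0(\cO(b_j-2))$ and of $H^0(\wedge^2\cF'(-2))$. The last one has dimension $\binom w2+(w-1)\Delta$. Now apply \eqref{count} and Lemma~\ref{wedge}.
\end{proof}

\medskip\noindent\textit{4.2.} \textbf{Classification of the extremal cases.}

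\begin{proof}[Proof of Theorem~\ref{C}]
The listed varieties are projected scrolls, hence not cones. They have $\eps=n-2$ by Lemma~\ref{Rlemma}.

Conversely, suppose that $\eps(X)=n-2$. Since $0<\eps(X)\leq e-4$, Lemma~\ref{sigma} gives $1\leq\Delta\leq n-2$, and so $d\leq 2e-3$. By Theorem~\ref{A}(3), $X$ is a projected scroll. In the notation above, $1\leq w\leq\Delta$ and $u\geq 1$. We first show that $U\supseteq H^0(\cF')$.

Suppose that $w=1$. Then $U\wedge G\cong U''\cdot H^0(\cO(\Delta-1))$, so $\eps(X)=\sum\min\{a_i,\Delta\}$ by \eqref{count} and Lemma~\ref{wedge}. As $\eps(X)<e=\sum a_i$, we have $a_s>\Delta$. Hence $n-2\geq\Delta+s-1$. On the other hand,
\[
s=\dim U''-e=n+1-\dim\bigl(U\cap H^0(\cF')\bigr).
\]
So $U\cap H^0(\cF')$ has dimension at least $\Delta+2=h^0(\cF')$.

Suppose that $w\geq 2$. A general $\gamma\in G$ vanishes nowhere, so it defines a subbundle $\cO(2)\subseteq\cF$. Let $\cF_1$ be the quotient, and let $U_1$ and $G_1$ be the images of $U$ and $G$. Then $G_1=H^0(\cF_1(-2))$, and the pair $(\cF_1,U_1)$ defines a projected scroll $X_1$ with invariants $e-1$ and $\Delta-1$. By Lemmas~\ref{sigma} and~\ref{wedge},
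\[
\dim(U_1\wedge G_1)=(e-1)(\Delta-1)+\eps(X_1)\geq e(\Delta-1).
\]
The kernel of the surjection $U\wedge G\to U_1\wedge G_1$ contains $U\wedge\gamma\cong U_1$. Therefore
\[
n-2=\eps(X)\geq\dim U_1-e=n+1-\dim\bigl(U\cap H^0(\cO(2))\gamma\bigr).
\]
So $H^0(\cO(2))\gamma\subseteq U$ for general $\gamma$, and these subspaces span $H^0(\cF')$.

Now Lemma~\ref{Rlemma} applies. We have $a_s\geq b_j-1$ for every $j$, since otherwise $\eps(X)\geq u+(w-1)=e$. Hence the terms with $i=s$ in the formula for $\eps(X)$ add up to $\Delta$. Subtracting $n-2=s+w+\Delta-2$, we obtain
\[
0=\binom{w-1}{2}+(s-1)(w-1)+\sum_{i<s}\sum_j\bigl(\min\{a_i,b_j-1\}-1\bigr).
\]
Every term on the right is nonnegative, so all of them vanish. If $w=1$, then either $b_1=2$ or $a_1=\dots=a_{s-1}=1$, which gives $(i)$ or $(ii)$. Otherwise $w=2$ and $s=1$, which gives $(iii)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
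For an ACM variety, $\eps(X)$ is the entry $h_2$ of the $h$-vector, so $\eps(X)\leq\Delta$. If $\Delta\leq e$, then $\eps(X)=\Delta$ by Lemma~\ref{sigma}. We may assume that $n\geq 3$. For $\Delta\geq 2$, Theorem~\ref{B} with $p=1$ then gives $m(n,e)\leq\Delta$.

If $\Delta\leq e-3$, this means that $n\leq\Delta+2$. If $\Delta\leq e-4$ and $n=\Delta+2$, then Theorem~\ref{C} applies. The only variety of degree $e+n-1$ in its list is $R(e;n-1)$, which is ACM by Example~\ref{sharp}. Finally, for $e=4$ and $\Delta=2$ the inequality $m(n,4)\leq 2$ means that $n\leq 7$, and Example~\ref{sharp} attains this value.
\end{proof}

\begin{thebibliography}{BKLN}

\bibitem[An]{An} M.~Andreatta, \emph{Minimal model program with scaling and adjunction theory}, Internat. J. Math. \textbf{24} (2013); arXiv:1107.4878.

\bibitem[AN]{AN} M.~Aprodu and J.~Nagel, \emph{Koszul cohomology and algebraic geometry}, University Lecture Series 52, Amer. Math. Soc., 2010.

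\bibitem[BKLN]{BKLN} M.~C.~Beltrametti, A.~L.~Knutsen, A.~Lanteri and C.~Novelli, \emph{Geometry of rays-positive manifolds}, Collect. Math. \textbf{63} (2012); arXiv:1108.0897.

\bibitem[BP]{BP} M.~Brodmann and E.~Park, \emph{On varieties of almost minimal degree I: secant loci of rational normal scrolls}, J. Pure Appl. Algebra \textbf{214} (2010); arXiv:0808.0090.

\bibitem[CD]{CD} C.~Ciliberto and T.~Dedieu, \emph{Extensions of curves with high degree with respect to the genus}, \'Epijournal G\'eom. Alg\'ebrique (2024), special volume in honour of C.~Voisin, Article 16; arXiv:2304.01851.

\bibitem[Ei]{Ei} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[EH]{EH} D.~Eisenbud and J.~Harris, \emph{On varieties of minimal degree (a centennial account)}, Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, Part 1, 1987, 3--13.

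\bibitem[Fu1]{Fu1} T.~Fujita, \emph{Projective varieties of $\Delta$-genus one}, Algebraic and topological theories, Kinokuniya, 1985, 149--175.

\bibitem[Fu2]{Fu2} T.~Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Series 155, Cambridge University Press, 1990.

\bibitem[Gr]{Gr} M.~Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. \textbf{19} (1984), 125--171.

\bibitem[GL]{GL} M.~Green and R.~Lazarsfeld, \emph{Some results on the syzygies of finite sets and algebraic curves}, Compositio Math. \textbf{67} (1988), 301--314.

\bibitem[HKL]{HKL} J.~I.~Han, S.~Kwak and W.~Lee, \emph{Hierarchical structure of graded Betti numbers in the quadratic strand}, arXiv:2512.14454.

\bibitem[HKP]{HKP} J.~I.~Han, S.~Kwak and E.~Park, \emph{Characterization of projective varieties beyond varieties of minimal degree and del Pezzo varieties}, J. Algebra \textbf{636} (2023).

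\bibitem[HK]{HK} K.~Han and S.~Kwak, \emph{Sharp bounds for higher linear syzygies and classifications of projective varieties}, Math. Ann. \textbf{361} (2015); arXiv:1304.6376.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Curves with high self-intersection on algebraic surfaces}, Publ. Math. IH\'ES \textbf{36} (1969), 111--125.

\bibitem[Io]{Io} P.~Ionescu, \emph{On varieties whose degree is small with respect to codimension}, Math. Ann. \textbf{271} (1985), 339--348.

\bibitem[Lv]{Lv} S.~L'vovsky, \emph{Extensions of projective varieties and deformations I, II}, Michigan Math. J. \textbf{39} (1992).

\bibitem[Pa]{Park} E.~Park, \emph{On hypersurfaces containing projective varieties}, Forum Math. \textbf{27} (2015).

\bibitem[Za]{Zak} F.~L.~Zak, \emph{Projective invariants of quadratic embeddings}, Math. Ann. \textbf{313} (1999), 507--545.

\end{thebibliography}

\end{document}
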